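\documentclass{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{algpseudocode}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Cong}{\operatorname{Cong}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\rel}{\mathrel{\rho}}
\newcommand{\eps}{\varepsilon}
\setlist{itemsep=0em}

\title{A short proof of the correctness of the low-index congruences algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In this paper, we give a short proof that the low-index congruences algorithm
  of Anagnostopoulou-Merkouri, Cirpons, Mitchell, and Tsalakou lists, exactly
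  once, every right, left, or 2-sided congruence of index at most $n$ on a
  finitely presented semigroup or monoid. We read an incomplete word graph as a
  system of equations and inequations in an unknown congruence. Branching
  partitions the solutions, deductions preserve them, and a complete graph has
  just one. No canonical form is needed to exclude repetitions, and the missing
  edges may be filled in any order.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the problem of listing the congruences with at most
$n$ classes on the monoid defined by a finite presentation
$\langle A\mid R\rangle$. Anagnostopoulou-Merkouri, Cirpons, Mitchell, and
Tsalakou~\cite{ACMT} solve it by a backtracking search through labelled digraphs
called word graphs. Their main result is that this \defn{low-index congruences
algorithm} produces the standard word graph of each such congruence exactly
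once, using $O(|A|n)$ space. We prove this from first principles, for right
congruences in Theorem~\ref{thm-main}, and for left congruences, 2-sided
congruences, and semigroups in Section~\ref{sec-applications}. We do not
consider the separate algorithms in~\cite{ACMT} for meets, joins, and principal
congruences.

The algorithm descends from the low-index subgroups algorithm; see Dietze and
Schaps~\cite{DS} and Sims~\cite[Section 5.6]{Sims}. It is also treated in the
theses~\cite{Cirpons,Tsalakou}, with which we have not made a detailed
comparison. When $R=\varnothing$, the problem is that of generating accessible
deterministic automata. Almeida, Moreira, and Reis~\cite{AMR} do this using
canonical strings, and a related description by prefix-closed sets of words is
recalled by Bacher and Reutenauer~\cite[Section 8]{BR}.

The usual way to exclude repetitions is to fix a canonical form for each object,
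and the proof in~\cite{ACMT} takes this route. It compares congruences through
isomorphisms of graphs and selects a standard graph in each isomorphism class
(Section 3.1 there). It extends standardness to incomplete graphs and proves, in
five lemmas, that this property survives the search (Section 3.3). It then shows
that the standard graphs form a multitree in which every complete one can be
reached (Section 4.2). Finally, the relations force edges to be added out of
turn, and so paths in the multitree are rearranged to show that no solution is
lost (Section 4.3).

We replace all of this by one invariant. We name the nodes of a word graph
$\Gamma$ by words, and consider the set $\Cong(\Gamma)$ of right congruences
which satisfy the equations recorded by the edges and \emph{keep distinct nodes
apart}. This set does not depend on the order in which the edges were added.
Its three basic properties take a few lines each (Lemma~\ref{lem-key}), and a
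single induction then shows that the search neither omits nor repeats a
congruence (Proposition~\ref{prop-search}). The argument allows any choice of
edge at which to branch. An order on words is used only to check that the
particular choice made in~\cite{ACMT} produces standard graphs.

The ingredients have familiar precedents. Naming nodes by words is the idea of a
Schreier transversal. The equations are the usual invariant of the Todd--Coxeter
Algorithm (cf.~\cite[Section 4]{CMST}), and the deductions are those
of~\cite{ACMT,CMST}. Admitting a new representative when a word is inequivalent
to the existing ones is common in automata learning~\cite{Angluin}. The
induction has the same shape as the usual correctness proof for the
Davis--Logemann--Loveland procedure~\cite{DLL}. The algorithm and its
applications belong to~\cite{ACMT}; our contribution is the proof.

Section~\ref{sec-prelims} fixes notation, Section~\ref{sec-graphs} establishes
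the properties of $\Cong(\Gamma)$, and Section~\ref{sec-algorithm} states the
algorithm and proves the main theorem. Section~\ref{sec-applications} deals with
the other types of congruence. Numbered references to~\cite{ACMT} follow its
revised arXiv version. They are for comparison only, and no proof below depends
on them.

\section{Preliminaries}\label{sec-prelims}

In this section we set out our notation for words, congruences, and graphs.

Throughout, $A$ is a finite non-empty alphabet, $A^*$ is the free monoid on $A$,
and $\eps$ is the empty word. An equivalence $\rho$ on a semigroup is a
\defn{right congruence} if $u\rel v$ implies $uw\rel vw$ for all $w$, and its
\defn{index} is its number of classes. \defn{Left congruences} are dual, and a
congruence of both kinds is \defn{2-sided}. For $R\subseteq A^*\times A^*$, we
write $R^\#$ for the least 2-sided congruence containing $R$, so that
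$\langle A\mid R\rangle$ defines the monoid $M=A^*/R^\#$. By taking preimages,
we identify the right congruences on $M$ with the right congruences on $A^*$
that contain $R^\#$. This preserves both the index and the property of being
2-sided.

Consider a digraph $\Gamma=(V,E)$ with labelled edges
$E\subseteq V\times A\times V$, having at most one edge $(\alpha,a,\beta)$ for
each source $\alpha$ and label $a$. We write $\alpha\cdot u$ for the end of the
path from $\alpha$ labelled by $u\in A^*$, if there is such a path. We call
$\Gamma$ a \defn{word graph} if
\begin{equation}\label{eq-names}
  \eps\in V\subseteq A^* \qquad\text{and}\qquad
  \eps\cdot\alpha=\alpha\quad\text{for all }\alpha\in V.
\end{equation}
In other words, every node is reachable from a base node, and is named after
some word that reaches it. Note that $\alpha u$ denotes a concatenation of
words, whereas $\alpha\cdot u$ denotes a node.

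A pair $(\alpha,a)\in V\times A$ is a \defn{missing edge} if $\alpha\cdot a$ is
undefined, and $\Gamma$ is \defn{complete} if it has no missing edges. It is
\defn{compatible with $R$} if $\alpha\cdot u=\alpha\cdot v$ whenever
$\alpha\in V$, $(u,v)\in R$, and both sides are defined. The \defn{path
relation} of a complete word graph is the right congruence
\[
  \pi_\Gamma=\{(u,v)\in A^*\times A^* : \eps\cdot u=\eps\cdot v\}.
\]
By~\eqref{eq-names}, the class of $u$ contains exactly one node, namely
$\eps\cdot u$. Hence $\pi_\Gamma$ has index $|V|$, and sending each node to its
class is an isomorphism between the actions of $A^*$ on $V$ and on
$A^*/\pi_\Gamma$.

\section{Word graphs and right congruences}\label{sec-graphs}

In this section we attach a set of right congruences to every word graph, and
determine how the operations of the algorithm affect this set.

\subsection{Right congruences}

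\begin{lemma}\label{lem-compatible}
  A complete word graph $\Gamma$ is compatible with $R\subseteq A^*\times A^*$
  if and only if $R^\#\subseteq\pi_\Gamma$.
\end{lemma}
\begin{proof}
  The pairs $(u,v)$ with $\alpha\cdot u=\alpha\cdot v$ for every node $\alpha$
  form a 2-sided congruence contained in $\pi_\Gamma$. If this contains $R$,
  then it contains $R^\#$. Conversely, if $R^\#\subseteq\pi_\Gamma$ and
  $(u,v)\in R$, then
  $\alpha\cdot u=\eps\cdot\alpha u=\eps\cdot\alpha v=\alpha\cdot v$.
\end{proof}

\begin{de}
  A right congruence $\rho$ on $A^*$ \defn{fits} the word graph $\Gamma=(V,E)$
  if:
  \begin{enumerate}[label=(F\arabic*)]
    \item $\alpha a\rel\beta$ for every edge $(\alpha,a,\beta)\in E$; and
    \item no two distinct nodes are $\rho$-related.
  \end{enumerate}
  We write $\Cong(\Gamma)$ for the set of right congruences that fit $\Gamma$.
\end{de}

Every right congruence fits the trivial word graph $\Xi=(\{\eps\},\varnothing)$,
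and adding nodes or edges can only shrink $\Cong(\Gamma)$. If $\rho$ fits
$\Gamma$, then applying (F1) to the successive edges of a path gives
\begin{equation}\label{eq-path}
  \alpha\cdot u=\beta\quad\Longrightarrow\quad\alpha u\rel\beta.
\end{equation}

The algorithm uses two operations.
\begin{description}
  \item[Branching.] If $(\alpha,a)$ is a missing edge, then $\alpha a\notin V$
    by~\eqref{eq-names}. The \defn{children} of $\Gamma$ at $(\alpha,a)$ are the
    word graphs
    \[
      \Gamma_\beta=\bigl(V\cup\{\beta\},\,E\cup\{(\alpha,a,\beta)\}\bigr),
      \qquad\beta\in V\cup\{\alpha a\}.
    \]
  \item[Scanning.] To \defn{scan} a pair of words $(u,v)$ at a node $\alpha$, we
    follow both words from $\alpha$. If $\alpha\cdot u$ and $\alpha\cdot v$ are
    defined and different, then $\Gamma$ is \defn{rejected}. If, possibly after
    interchanging $u$ and $v$, we have $u=u'a$, $\alpha\cdot u'=\beta$, and
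    $\alpha\cdot v=\gamma$, where $(\beta,a)$ is a missing edge, then the edge
    $(\beta,a,\gamma)$ may be added. Otherwise nothing happens.
\end{description}

\begin{lemma}\label{lem-key}
  Let $\Gamma=(V,E)$ be a word graph. Then the following hold:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item if $\Gamma$ is complete, then $\Cong(\Gamma)=\{\pi_\Gamma\}$;
    \item if $(\alpha,a)$ is a missing edge, then $\Cong(\Gamma)$ is the
      disjoint union of the sets $\Cong(\Gamma_\beta)$ for
      $\beta\in V\cup\{\alpha a\}$;
    \item if $\rho$ fits $\Gamma$, $\alpha\in V$, and $\alpha u\rel\alpha v$,
      then scanning $(u,v)$ at $\alpha$ does not reject $\Gamma$, and $\rho$
      fits the resulting graph.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \textbf{(i).} By~\eqref{eq-names}, $\pi_\Gamma$ fits $\Gamma$. If $\rho$ fits
  $\Gamma$, then every word $u$ is $\rho$-related to the node $\eps\cdot u$,
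  by~\eqref{eq-path}. So, by (F2), $u\rel v$ if and only if
  $\eps\cdot u=\eps\cdot v$.

  \textbf{(ii).} Each $\Cong(\Gamma_\beta)$ is contained in $\Cong(\Gamma)$.
  Suppose that $\rho$ fits $\Gamma$. For $\beta\in V$, it fits $\Gamma_\beta$
  precisely when the $\rho$-class of $\alpha a$ contains $\beta$. It fits
  $\Gamma_{\alpha a}$ precisely when this class contains no element of $V$. By
  (F2), exactly one of these alternatives occurs.

  \textbf{(iii).} If $\alpha\cdot u$ and $\alpha\cdot v$ are both defined, then
  they are $\rho$-related by~\eqref{eq-path}, and so equal by (F2). If the edge
  $(\beta,a,\gamma)$ is added, then the nodes are unchanged, and (F1) still
  holds since $\beta a\rel\alpha u'a=\alpha u\rel\alpha v\rel\gamma$.
\end{proof}

\subsection{Standard word graphs}

This subsection serves only to describe the output in the terms
of~\cite{ACMT}. Fix a linear order on $A$, and order $A^*$ by length and then
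lexicographically. This \defn{short-lex order} is a well-order, in which $u<v$
implies $ua<vb$ for all $a,b\in A$. A complete word graph $\Gamma$ is
\defn{standard} if every node is the least word in its $\pi_\Gamma$-class.
Numbering the nodes $0,1,\ldots$ in increasing order gives the standard graphs
of~\cite[Definition 3.5]{ACMT}.

\begin{thm}[cf.\ Theorem 3.7 in~\cite{ACMT}]\label{thm-standard}
  Let $M$ be the monoid defined by $\langle A\mid R\rangle$. Then
  $\Gamma\mapsto\pi_\Gamma$ is a bijection from the standard word graphs
  compatible with $R$ to the right congruences on $M$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem-compatible}, it suffices to show that each right congruence
  $\rho$ on $A^*$ is the path relation of exactly one standard word graph. There
  is only one candidate $\Gamma$: its nodes are the least words of the
  $\rho$-classes, and $\alpha\cdot a$ is the least word in the class of
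  $\alpha a$. If $ua$ is least in its class, then so is $u$, and hence
  \eqref{eq-names} holds by induction on length. By construction $\rho$ fits
  $\Gamma$. So $\rho=\pi_\Gamma$ by Lemma~\ref{lem-key}(i), and $\Gamma$ is
  standard.
\end{proof}

\section{The low-index right congruences algorithm}\label{sec-algorithm}

In this section we state the algorithm and prove the main theorem. We fix
$n\geq1$.

\subsection{Backtracking search}

Let $\CC$ be any set of right congruences on $A^*$ of index at most $n$; these
are the congruences that we want to list. A step applied to a word graph
$\Gamma$ is \defn{safe for $\CC$} if either:
\begin{itemize}
  \item it rejects $\Gamma$, and $\CC\cap\Cong(\Gamma)=\varnothing$; or
  \item it fills some (possibly no) missing edges, adding no nodes and leaving
    $\CC\cap\Cong(\Gamma)$ unchanged.
\end{itemize}

\begin{algorithm}[H]
  \caption{- \texttt{LowIndex}$(\Gamma)$}
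  \textbf{Input:} A finite word graph $\Gamma=(V,E)$.\\
  \textbf{Output:} One complete word graph for each member of
  $\CC\cap\Cong(\Gamma)$.
  \begin{algorithmic}[1]
    \State return if $|V|>n$
    \State apply finitely many safe steps to $\Gamma$, and return if one of them
    rejects it
    \If{$\Gamma$ is complete}
    \State output $\Gamma$ if $\pi_\Gamma\in\CC$
    \Else
    \State choose any missing edge $(\alpha,a)$
    \State call \texttt{LowIndex}$(\Gamma_\beta)$ for every
    $\beta\in V\cup\{\alpha a\}$
    \EndIf
  \end{algorithmic}
\end{algorithm}

\begin{prop}\label{prop-search}
  $\texttt{\textup{LowIndex}}(\Gamma)$ terminates, and the path relations of its
  outputs are the members of $\CC\cap\Cong(\Gamma)$, each occurring once.
\end{prop}
\begin{proof}
  A graph reaching line 7 has fewer than $|A|n$ edges, and each of its finitely
  many children has one edge more. So the tree of calls is finite, and we use
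  induction on its height.

  If $|V|>n$, then $\CC\cap\Cong(\Gamma)$ is empty by (F2). Line 2 preserves
  this set, and returns only if it is empty. If the resulting graph is complete,
  then the claim follows from Lemma~\ref{lem-key}(i). Otherwise it follows from
  Lemma~\ref{lem-key}(ii) and the inductive hypothesis for the children.
\end{proof}

\subsection{The least missing edge}

Call $\alpha a$ a \defn{missing word} if $(\alpha,a)$ is a missing edge. The
\defn{least missing edge} is the one whose missing word is least.

\begin{lemma}\label{lem-least}
  If $\texttt{\textup{LowIndex}}(\Xi)$ always chooses the least missing edge,
  then nodes are created in increasing order along every branch, and every
  output is standard.
\end{lemma}
\begin{proof}
  When a node $\omega$ is created it is the least missing word, and the new
  missing words $\omega b$ are greater than $\omega$. Missing words arise in no
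  other way, and so every later node on the branch is greater than $\omega$.

  Suppose that an output $\Delta$ is not standard, and let $\omega$ be its least
  node such that $\eps\cdot u=\omega$ for some word $u<\omega$. Then
  $\omega\neq\eps$, and so $\omega$ was the least missing word of a subgraph
  $\Gamma$ of $\Delta$ whose nodes are all less than $\omega$. The path labelled
  by $u$ ends outside $\Gamma$. Hence $u=pbq$, where $\beta=\eps\cdot p$ is a
  node of $\Gamma$ and $(\beta,b)$ is a missing edge of $\Gamma$. The choice of
  $\omega$ gives $\beta\leq p$. Thus $\Gamma$ has the missing word
  $\beta b\leq pb\leq u<\omega$, a contradiction.
\end{proof}

\subsection{Finitely presented monoids}

\begin{thm}\label{thm-main}
  Let $M$ be the monoid defined by the finite presentation
  $\langle A\mid R\rangle$. Run $\texttt{\textup{LowIndex}}(\Xi)$ with any
  finite sequences of scans of relations from $R$ in line 2, and with
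  compatibility with $R$ as the test in line 4. Then the following hold:
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item the algorithm terminates, and the path relations of its outputs are
      the right congruences on $M$ of index at most $n$, each occurring once;
    \item if the least missing edge is always chosen, then the outputs are
      precisely the standard word graphs that are compatible with $R$ and have
      at most $n$ nodes;
    \item in the RAM model the algorithm needs $O(|A|n)$ space, besides the
      presentation and any space used to select the scans and missing edges.
  \end{enumerate}
\end{thm}
\begin{proof}
  \textbf{(i).} Let $\CC$ consist of the right congruences of index at most $n$
  that contain $R^\#$. If $\rho\in\CC$ and $(u,v)\in R$, then
  $\alpha u\rel\alpha v$ for every word $\alpha$, and so the scans are safe by
  Lemma~\ref{lem-key}(iii). The test in line 4 is correct by
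  Lemma~\ref{lem-compatible}. Since $\CC\subseteq\Cong(\Xi)$, the claim follows
  from Proposition~\ref{prop-search}.

  \textbf{(ii).} Combine (i) with Lemma~\ref{lem-least} and
  Theorem~\ref{thm-standard}.

  \textbf{(iii).} Represent the nodes by integers in order of creation. Record
  the edge that created each node, so that its name can be recovered. Keep a
  single $(n+1)\times|A|$ table of edges, together with a stack of the edges in
  order of insertion. Each active call stores its missing edge, the target being
  tried, and its numbers of nodes and edges. It restores its graph after a
  recursive call by popping the stack. There are at most $|A|n$ edges, and at
  most $|A|n+1$ active calls, at any time.
\end{proof}

The algorithm of~\cite[Section 4]{ACMT} is the case described in (ii). Indeed,
with the nodes numbered in order of creation, Lemma~\ref{lem-least} shows that
our least missing edge is the lexicographically least missing pair of a number
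and a letter, which is the choice made there. Line 1 is the function
$\texttt{AtMost}_n$. Scanning every relation at every node is
$\texttt{IsCompatible}_R$ if no edges are added, and $\texttt{MakeCompatible}_R$
if they are added as they are found. Repeating this until nothing changes is
$\texttt{MakeCompatibleRepeatedly}_R$. These selections need only a few
counters, and so the total working space is $O(|A|n)$.

\section{Applications}\label{sec-applications}

In this section we treat the other types of congruence considered
in~\cite{ACMT}. By Proposition~\ref{prop-search}, each requires only a test for
line 4, together with any further safe steps that we wish to use. A step that is
safe for $\CC$ is safe for every subset of $\CC$, and so the restrictions below
can be combined. Throughout, $M$ is the monoid defined by the finite
presentation $\langle A\mid R\rangle$.

\subsection{Left congruences and semigroups}

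Reversal of words is an anti-automorphism of $A^*$. So the left congruences on
$M$ correspond, with the same index, to the right congruences on the monoid
defined by the reversed relations, and Theorem~\ref{thm-main} lists these.

If $\langle A\mid R\rangle$ is a semigroup presentation for $S$, then $M$ is $S$
with a new identity adjoined. The right (or 2-sided) congruences of index $k$ on
$S$ correspond to those of index $k+1$ on $M$ having $\{\eps\}$ as a class. By
(F1), it is safe to reject any graph with an edge into $\eps$. Conversely, if a
complete graph has no such edge, then $\{\eps\}$ is a class of its path
relation. Hence it suffices to add this rejection and replace $n$ by $n+1$.

\subsection{2-sided congruences}

Let $X_\Gamma=\{(\alpha a,\beta):(\alpha,a,\beta)\in E\}$. A 2-sided congruence
that fits $\Gamma$ contains $X_\Gamma$, and hence contains $(\gamma u,\gamma v)$
for all $(u,v)\in X_\Gamma$ and $\gamma\in V$. By Lemma~\ref{lem-key}(iii),
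scanning any pair in $X_\Gamma$ at any node is therefore safe for 2-sided
congruences. The next result supplies the test for line 4.

\begin{thm}[cf.\ Theorem 5.3 in~\cite{ACMT}]
  Let $\Gamma$ be a complete word graph. Then $\pi_\Gamma$ is 2-sided if and
  only if $\Gamma$ is compatible with $X_\Gamma$.
\end{thm}
\begin{proof}
  By Lemma~\ref{lem-compatible}, compatibility means that
  $X_\Gamma^\#\subseteq\pi_\Gamma$. This holds if $\pi_\Gamma$ is 2-sided, since
  $X_\Gamma\subseteq\pi_\Gamma$. Conversely, if it holds, then $X_\Gamma^\#$
  fits $\Gamma$, and so $X_\Gamma^\#=\pi_\Gamma$ by Lemma~\ref{lem-key}(i).
\end{proof}

During the search, the words in $X_\Gamma$ have length at most $n$ and can be
recovered one pair at a time. So the space required is still $O(|A|n)$.

\subsection{Congruences including or excluding a relation}

For congruences containing $(u,v)$, scanning $(u,v)$ at $\eps$ is safe by
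Lemma~\ref{lem-key}(iii). For congruences not containing $(u,v)$, it is safe,
by~\eqref{eq-path}, to reject any graph in which $\eps\cdot u$ and $\eps\cdot v$
are defined and equal. In both cases the test in line 4 compares $\eps\cdot u$
with $\eps\cdot v$.

\subsection{Congruences defining groups}

Suppose that $\rho$ is 2-sided, $A^*/\rho$ is a group, and $\rho$ fits $\Gamma$.
If $(\alpha,a,\gamma)$ and $(\beta,a,\gamma)$ are edges, then
$\alpha a\rel\beta a$, so $\alpha\rel\beta$, and so $\alpha=\beta$. Hence it is
safe to reject any graph having distinct edges with the same label and target.
If a finite complete graph $\Gamma$ has no such edges, then every letter $a$
permutes its nodes, and so $(a^k,\eps)\in\pi_\Gamma$ for some $k\geq1$. If
$\pi_\Gamma$ is also 2-sided, then it follows that $A^*/\pi_\Gamma$ is a group.

\subsection{Rees congruences}

If $I$ is a right ideal of $M$ with $|I|\geq2$, then the \defn{non-trivial right
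Rees congruence} $\rho_I$ has as its classes $I$ and the singletons in
$M\setminus I$. Call a node $\omega$ \defn{marked} if
$(\alpha a,\omega)\notin R^\#$ for some edge $(\alpha,a,\omega)$. This can be
tested whenever $M$ has decidable word problem.

If $\rho_I$ fits $\Gamma$, then every marked node $\omega$ represents an element
of $I$, by (F1). Hence there is at most one marked node, by (F2), and
$(\omega a,\omega)\in\rho_I$ for all $a\in A$. It is therefore safe to reject
graphs with two marked nodes, and to scan $(a,\eps)$ at a marked node.

\begin{thm}[cf.\ Theorem 5.6 in~\cite{ACMT}]
  Let $\Gamma$ be a complete word graph compatible with $R$. Then $\pi_\Gamma$
  is a non-trivial right Rees congruence if and only if $\Gamma$ has exactly one
  marked node $\omega$, and $\omega\cdot a=\omega$ for all $a\in A$.
\end{thm}
\begin{proof}
  ($\Rightarrow$) By the preceding paragraph, we need only find a marked node.
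  If there were none, then $R^\#$, which is contained in $\pi_\Gamma$, would fit
  $\Gamma$. So $\pi_\Gamma=R^\#$ by Lemma~\ref{lem-key}(i), and this is the
  trivial congruence on $M$.

  ($\Leftarrow$) The $\pi_\Gamma$-class of $\omega$ is a right ideal $I$ of $M$,
  and $|I|\geq2$ because $\omega$ is marked. Since $\rho_I\subseteq\pi_\Gamma$,
  it satisfies (F2). It satisfies (F1) because every edge $(\alpha,a,\beta)$ has
  $\beta=\omega$ or $(\alpha a,\beta)\in R^\#$. So $\rho_I=\pi_\Gamma$ by
  Lemma~\ref{lem-key}(i).
\end{proof}

\subsection{Congruences representing faithful actions}

Suppose that $M$ is finite, and let $P$ be a finite set of pairs outside $R^\#$
containing a generating pair for each non-trivial principal 2-sided congruence
on $M$. Let $\Gamma$ be complete and compatible with $R$. The kernel of the
action of $M$ on its nodes is a 2-sided congruence, and so it is non-trivial if
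and only if it contains a pair from $P$. The test for faithfulness in line 4 is
therefore that every $(u,v)\in P$ satisfies $\alpha\cdot u\neq\alpha\cdot v$ for
some node $\alpha$.

Unlike~\cite[Section 5.7]{ACMT}, we apply this test only to complete graphs,
since a node created later may separate $u$ from $v$. For example, take the
symmetric group $\langle a,b\mid a^2=b^2=(ab)^3=\eps\rangle$ with
$(a,\eps)\in P$. This pair holds at the only node of
$(\{\eps\},\{(\eps,a,\eps)\})$. However, the right congruence whose classes are
the right cosets of $\langle a\rangle$ fits this graph, and the action on these
cosets is faithful.

\end{document}
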